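\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[a4paper,margin=2.3cm]{geometry}
\usepackage[colorlinks=true]{hyperref}

\newcommand{\rr}{\mathbb{R}}
\newcommand{\hh}{\mathbb{H}}
\newcommand{\hhh}{\mathcal{H}}
\newcommand{\eps}{\varepsilon}
\newcommand{\A}{\mathbf{A}}
\newcommand{\B}{\mathbf{B}}
\newcommand{\Qe}{\mathcal{Q}^\eps}
\newcommand{\Ne}{\mathcal{N}^\eps}
\newcommand{\Me}{\mathcal{M}^\eps}
\newcommand{\D}{\mathcal{D}}
\newcommand{\E}{\mathcal{E}}
\DeclareMathOperator{\divv}{div}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\numberwithin{equation}{section}

\title[Failure of Bernstein rigidity in Heisenberg groups]{A short proof of the failure of Bernstein rigidity in higher dimensional Heisenberg groups}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{53C17, 53A10, 35R03}
\keywords{Bernstein problem; Heisenberg group; intrinsic graphs; maximum principle}

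\begin{document}

\begin{abstract}
Giovannardi and Verzellesi recently proved that every Heisenberg group $\hh^n$ with $n\geq2$ contains a smooth entire intrinsic graph which bounds a global perimeter minimizer and is not a vertical hyperplane. We give a short proof of their theorem. It is the same in all dimensions, and it needs neither their global barriers nor their interior gradient estimate.
\end{abstract}

\maketitle

\section{Introduction}

The Euclidean \emph{Bernstein problem} asks whether a non-trivial set which minimizes the perimeter in the whole of $\rr^n$ must be a half-space. The answer is positive up to $n=7$, the last step being due to Simons \cite{Simons}. It is negative from $n=8$ on, by the work of Bombieri, De Giorgi and Giusti \cite{BDG}. These authors also built non-affine entire minimal graphs, by trapping solutions of Dirichlet problems between two global barriers.

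\medskip
The same question can be posed for the horizontal perimeter of the Heisenberg group $\hh^n$, whose points we write as $(x,y,t)\in\rr^n\times\rr^n\times\rr$. Here the flat models are the \emph{vertical hyperplanes}, that is, the hyperplanes parallel to the $t$-axis. One cannot expect rigidity for hypersurfaces with \emph{characteristic points}, as the minimizing cone $\{t=\langle x,y\rangle\}$ shows. The problem therefore concerns non-characteristic hypersurfaces, and in particular the \emph{intrinsic graphs} of Franchi, Serapioni and Serra Cassano \cite{FSS}.

\medskip
In $\hh^1$ rigidity holds. Barone Adesi, Serra Cassano and Vittone \cite{BSV} proved it for entire stable intrinsic graphs of class $C^2$, and the examples of \cite{DGN} show that stability cannot be dropped. Complete stable surfaces were then classified in \cite{DGNP,HRR}, and the regularity assumptions were weakened in \cite{GR,NSC}.

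\medskip
In higher dimension, the Euclidean examples yield counterexamples for $n\geq5$ \cite{BSV}. In the opposite direction, Giovannardi, Pinamonti and Verzellesi \cite{GPV} showed that a complete, stable, non-characteristic hypersurface $S\subseteq\hh^2$ is a vertical hyperplane if it satisfies the structural conditions
\begin{align}
h^\hhh(J(\nu),\B)&=0\quad\text{for all }\B\in\hhh'TS,\tag{P1}\label{P1}\\
\B\alpha&=0\quad\text{for all }\B\in\hhh'TS,\tag{P2}\label{P2}\\
J(\nu)\alpha+\alpha^2&\geq0,\tag{P3}\label{P3}
\end{align}
and if, for some $p\in S$,
\begin{equation}\label{growth}
\sigma^\hhh\big(S\cap\mathbb B_\varrho(p)\big)=O(\varrho^{2n+1})\qquad\text{as }\varrho\to\infty.
\end{equation}
The notation is explained in Section~\ref{sec:prel}. The problem was settled by the following theorem of Giovannardi and Verzellesi \cite[Theorem 1.1]{GV}, of which this note gives a simpler proof.

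\begin{theorem}\label{thm:main}
Let $n\geq2$. Then $\hh^n$ contains a hypersurface $S$ which
\begin{enumerate}
\item is smooth, embedded, connected, two-sided and complete, and has no boundary;
\item has no characteristic points;
\item bounds a global perimeter minimizer, is minimal and stable, and satisfies \eqref{growth} at each of its points;
\item is the intrinsic graph along $X_1$ of a smooth entire function;
\item is not a vertical hyperplane;
\item violates each of \eqref{P1}, \eqref{P2} and \eqref{P3}.
\end{enumerate}
\end{theorem}

As in \cite{GV}, we take $S=\{t=\langle x,y\rangle+u(x)\}$, with $u$ given by the next statement, which is \cite[Theorem 1.2]{GV}. We write $x=(x_1,x')\in\rr\times\rr^{n-1}$, and subscripts on functions denote partial derivatives.

\begin{theorem}\label{thm:pde}
Let $n\geq2$. There is a function $u\in C^\infty(\rr^n)$, odd in $x_1$ and radial in $x'$, such that
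\begin{equation}\label{target}
\divv\left(\frac{Du}{\sqrt{|Du|^2+4|x|^2}}\right)=0\qquad\text{and}\qquad u_1\geq1\qquad\text{on }\rr^n.
\end{equation}
\end{theorem}

The proof in \cite{GV} approximates $u$ by solutions of regularized Dirichlet problems on large balls, with boundary datum $Kx_1$ for an explicit slope $K$. It confines them between global barriers having the same irrational rate of growth. The verification of the lower barrier is long, and the case $n=2$ needs a separate construction. Compactness then comes from an interior gradient estimate, based on curvature identities for the approximating Riemannian metrics.

\medskip
We keep the approximating problems, but we never determine $K$ or the rate of growth. The argument has four steps.
\begin{enumerate}
\item We solve the regularized Dirichlet problem for every slope $K\geq0$.
\item We apply the maximum principle to $u_r/r$, where $r=|x'|$. One computation gives both inequalities $0\leq u_r\leq2r$. Together with $x_1u_1\geq u$ for $x_1>0$, the first one shows that $u_1$ is smallest at the origin.
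\item We choose $K$ by continuity, so that $u=1$ at a fixed point of the $x_1$-axis. A polynomial barrier on one small cylinder then gives $u_1(0)\geq1$, and the equation restricted to the axis bounds $u$ from above.
\item We solve $u(x_1,x')=s$ for $x_1$. The bounds $u_1\geq1$ and $|u_r|\leq2r$ make the resulting functions locally equi-Lipschitz, so we can pass to the limit without any upper bound for $u_1$.
\end{enumerate}

Several ingredients come from \cite{GV}: the form of $S$, the Dirichlet problem and its a priori estimates, the use of the rotation field, the inequalities $u_r\geq0$ and $x_1u_1\geq u$, and the line along which \eqref{P1}--\eqref{P3} are tested. All of them are proved below. What is new is the maximum principle for $u_r/r$ with the resulting upper bound, and steps (3) and (4). The idea of normalizing approximate solutions, rather than trapping them, is in the spirit of Simon's construction of Euclidean entire minimal graphs \cite{Simon}. Apart from textbook elliptic theory \cite{GT}, we quote one result, the regularity theorem of Capogna, Citti and Manfredini \cite{CCM}. It has the same role as in \cite{GV}, namely to give smoothness at the single point where the equation degenerates.

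\section{Preliminaries}\label{sec:prel}

\subsection{Heisenberg groups}
The group $\hh^n$ is $\rr^{2n+1}$ with the product
\[
(x,y,t)\cdot(\bar x,\bar y,\bar t)=\big(x+\bar x,\ y+\bar y,\ t+\bar t+\langle\bar x,y\rangle-\langle x,\bar y\rangle\big).
\]
The left-invariant fields $X_i=\partial_{x_i}+y_i\partial_t$, $Y_i=\partial_{y_i}-x_i\partial_t$ and $T=\partial_t$ are declared orthonormal. They are parallel for the \emph{pseudohermitian connection} $\nabla$. The \emph{horizontal distribution} $\hhh$ is spanned by the $X_i$ and the $Y_i$, and $J$ acts on it by $J(X_i)=Y_i$, $J(Y_i)=-X_i$. The dilations $\delta_\lambda(x,y,t)=(\lambda x,\lambda y,\lambda^2t)$ multiply the Lebesgue measure by $\lambda^{2n+2}$. We write $\mathbb B_\varrho(p)=p\cdot\delta_\varrho(\mathbb B_1(0))$ for the balls of a homogeneous left-invariant distance, such as the Carnot--Carath\'eodory one.

\subsection{Perimeter and perimeter minimizers}
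The \emph{horizontal perimeter} $P_\hh(E,\Omega)$ of a measurable set $E$ in an open set $\Omega$ is the supremum of $\int_E\divv\A$ over all smooth horizontal fields $\A$ with $|\A|\leq1$ and compact support in $\Omega$. A set $E$ of locally finite perimeter is a \emph{global perimeter minimizer} if $P_\hh(E,\Omega)\leq P_\hh(E',\Omega)$ whenever $\Omega$ is bounded and $E\triangle E'\Subset\Omega$.

\subsection{Hypersurfaces}
Let $S$ be a smooth two-sided hypersurface, with unit normal $\mathbf N$ and Riemannian area $\sigma$. Let $\mathbf N^\hhh$ be the horizontal part of $\mathbf N$, and put $\sigma^\hhh=|\mathbf N^\hhh|\sigma$. If $S=\partial E$, the divergence theorem gives $P_\hh(E,\Omega)=\sigma^\hhh(S\cap\Omega)$.

A point of $S$ is \emph{characteristic} if $\mathbf N^\hhh$ vanishes there. Suppose that there are no such points. The \emph{horizontal normal} is $\nu=\mathbf N^\hhh/|\mathbf N^\hhh|$, and the \emph{fundamental function} $\alpha$ is determined by $T-\alpha\nu\in TS$. On $\hhh\cap TS$ one defines $h^\hhh(\A,\B)=\langle\nabla_\A\nu,\B\rangle$. The bundle $\hhh'TS$ consists of the horizontal vectors orthogonal to both $\nu$ and $J(\nu)$. We call $S$ \emph{minimal} if $h^\hhh$ is trace-free, which means that $\sigma^\hhh$ is stationary under compactly supported variations. We call it \emph{stable} if, in addition, the second variation is non-negative.

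\subsection{A special class of $t$-graphs}
For a smooth function $u=u(x)$ and $\eps\geq0$, put
\[
W_\eps=\sqrt{|Du|^2+4|x|^2+\eps^2},\qquad W=W_0,\qquad \Qe u=\divv\left(\frac{Du}{W_\eps}\right).
\]
The $t$-graph $S=\{t=\langle x,y\rangle+u(x)\}$ is the zero set of $G=\langle x,y\rangle+u(x)-t$. Since $X_iG=u_i$, $Y_iG=2x_i$ and $TG=-1$, it is non-characteristic when $W>0$. In that case, orienting $S$ upwards,
\begin{equation}\label{normal}
\nu=-\frac1W\sum_{i=1}^n\big(u_iX_i+2x_iY_i\big),\qquad\alpha=\frac1W.
\end{equation}
This formula extends $\nu$ to a unit horizontal field which does not depend on $(y,t)$, and $\divv\nu=-\mathcal Q^0u$.

\subsection{$X_1$-intrinsic graphs}
The \emph{entire intrinsic graph along $X_1$} of a function $\varphi:\{x_1=0\}\to\rr$ is the set of points $p\cdot\exp(\varphi(p)X_1)$ with $p\in\{x_1=0\}$. To view the above $t$-graphs in this way, suppose that $u_1>0$. Define the \emph{partial inverse} $\phi=\phi(x',s)$ of $u$ by
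\[
u\big(\phi(x',s),x'\big)=s.
\]
Writing $D'$ and $\divv'$ for the gradient and the divergence in $x'$, we have
\begin{equation}\label{inverse}
\phi_s=\frac1{u_1},\qquad D'\phi=-\frac{D'u}{u_1}.
\end{equation}
Set $F_\eps=\sqrt{1+|D'\phi|^2+(4\phi^2+4|x'|^2+\eps^2)\phi_s^2}$. The Euler--Lagrange operator of $\int F_\eps\,dx'ds$ is
\[
\Me\phi=\divv'\left(\frac{D'\phi}{F_\eps}\right)+(4|x'|^2+\eps^2)\,\partial_s\left(\frac{\phi_s}{F_\eps}\right)+4\phi\,\partial_s\left(\frac{\phi\,\phi_s}{F_\eps}\right).
\]
It is elliptic wherever $4\phi^2+4|x'|^2+\eps^2>0$.

\begin{proposition}\label{prop:inverse}
Let $\eps\geq0$, and let $u$ be smooth with $u_1>0$. Then $\Qe u=-\Me\phi$ at corresponding points.
\end{proposition}

\begin{proof}
By \eqref{inverse}, $W_\eps\phi_s=F_\eps$. Since $dx=\phi_s\,dx'ds$, the integrals $\int W_\eps\,dx$ and $\int F_\eps\,dx'ds$ over corresponding regions coincide. A compactly supported variation of $u$ with velocity $\eta$ induces a compactly supported variation of $\phi$ with velocity $-\phi_s\eta$. Equating the two first variations gives $-\int\eta\,\Qe u\,dx=\int\eta\,\Me\phi\,dx$ for every $\eta$.
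\end{proof}

We can now state the regularity theorem \cite[Definition 1.1 and Theorem 1.2]{CCM}. For a function $f$ of $z\in\rr^{2n}$ and for $\eps>0$, consider the vector fields
\[
V_j=\partial_{z_j},\quad V_{n-1+j}=\partial_{z_{n-1+j}}-z_j\partial_{z_{2n}}\quad(1\leq j\leq n-1),\qquad V_{2n-1}=\partial_{z_{2n-1}}+f\partial_{z_{2n}},\quad V_{2n}=\eps\partial_{z_{2n}},
\]
and the operator $L_\eps f=\sum_{i=1}^{2n}V_i\big(V_if/\sqrt{1+|Vf|^2}\,\big)$, where $Vf=(V_1f,\dots,V_{2n}f)$.

\begin{theorem}[Capogna--Citti--Manfredini]\label{thm:CCM}
Let $n\geq2$, let $\Omega\subseteq\rr^{2n}$ be open, and let $\eps_k\to0^+$. Suppose that $f^k\in C^\infty(\Omega)$ solve $L_{\eps_k}f^k=0$, are bounded in the Euclidean $C^1$-norm on every compact subset of $\Omega$, and converge pointwise to a Lipschitz function $f$. Then $f\in C^\infty(\Omega)$.
\end{theorem}

We shall apply it to functions of the form $f(z)=\phi(z_1,\dots,z_{n-1},2z_{2n})$. For these, and with the parameter $\eps/2$, one has $Vf=(D'\phi,-2\phi_sx',2\phi\phi_s,\eps\phi_s)$. Hence $1+|Vf|^2=F_\eps^2$ and
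\begin{equation}\label{dictionary}
L_{\eps/2}f=\Me\phi.
\end{equation}

\section{Proof of the main results}

From now on $n\geq2$. We denote by $B_R$ the Euclidean ball of $\rr^n$ centered at the origin, and we put $B_R^+=B_R\cap\{x_1>0\}$.

\subsection{The regularized Dirichlet problem}
Let $\eps\in(0,1]$. The equation $\Qe u=0$ is equivalent to $\Ne u=0$, where
\[
\Ne u=W_\eps^3\,\Qe u=\sum_{i,j=1}^nA_{ij}u_{ij}-4\langle x,Du\rangle,\qquad A=W_\eps^2I-Du\otimes Du\geq\eps^2I.
\]
The coefficients depend only on $(x,Du)$. Thus the comparison principle \cite[Theorem 10.1]{GT} holds on bounded domains, and the linearization of $\Ne$ is an elliptic operator with no zero-order term.

\begin{proposition}\label{prop:dirichlet}
For $R>0$, $\eps\in(0,1]$ and $K\geq0$, there is exactly one $u\in C^\infty(\overline B_R)$ with
\begin{equation}\label{dirichlet}
\Ne u=0\quad\text{in }B_R,\qquad u=Kx_1\quad\text{on }\partial B_R.
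\end{equation}
It is odd in $x_1$, radial in $x'$, non-negative in $B_R^+$, and depends continuously on $K$. Moreover,
\begin{gather}
|u-Kx_1|\leq R^2-|x|^2\quad\text{in }B_R,\label{rough}\\
Du=Ke_1+\mu x\quad\text{with }0\leq\mu(x)\leq2\quad\text{on }\partial B_R\cap\{x_1\geq0\}.\label{boundary}
\end{gather}
\end{proposition}

\begin{proof}
\textbf{Step 1.} Let $u\in C^{2,\gamma}(\overline B_R)$ be a solution, where $0<\gamma<1$. By Schauder theory, $u\in C^\infty(\overline B_R)$. The functions $\psi=Kx_1\pm(R^2-|x|^2)$ satisfy
\[
\pm\Ne\psi\leq-2(n-1)|D\psi|^2-8n|x|^2+4|x||D\psi|\leq0,
\]
so \eqref{rough} follows by comparison. Consequently $Du=Ke_1+\mu x$ on $\partial B_R$, with $|\mu|\leq2$.

Suppose that $|Du|$ has a positive interior maximum. At that point $D^2u\,Du=0$, so $W_\eps^2\Delta u=4\langle x,Du\rangle$. Differentiating the equation in the direction $Du$, we find there
\[
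4|Du|^2-8\langle x,Du\rangle\Delta u=\sum_{i,j,k}A_{ij}u_{ijk}u_k\leq\frac12\sum_{i,j}A_{ij}\big(|Du|^2\big)_{ij}\leq0.
\]
Hence $W_\eps^2\leq8|x|^2$, and so $|Du|\leq2|x|$ at that point. In all cases, $|Du|\leq K+2R$ on $\overline B_R$.

\smallskip\noindent
\textbf{Step 2.} Consider the set of those $K\geq0$ for which \eqref{dirichlet} has a solution in $C^{2,\gamma}(\overline B_R)$. It contains $0$. It is open by the implicit function theorem, because the linearized Dirichlet problem is uniquely solvable \cite[Theorem 6.14]{GT}. It is closed by Step 1 and the global H\"older and Schauder estimates \cite[Theorems 13.2 and 6.6]{GT}. Hence it equals $[0,\infty)$.

By comparison, the solutions with slopes $K$ and $K'$ differ by at most $R|K-K'|$. This gives continuity and uniqueness, and uniqueness gives the symmetries. In particular $u=Kx_1$ on all of $\partial B_R^+$. Since $\Ne0=0$ and $\Ne(Kx_1)=-4Kx_1$, comparison yields $0\leq u\leq Kx_1$ in $B_R^+$. The second inequality shows that $\mu\geq0$ where $x_1\geq0$.
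\end{proof}

\subsection{Monotonicity}
Let $u$ solve \eqref{dirichlet} with $K>0$. By symmetry, $u$ is determined by its restriction to the plane of the points $(x_1,r,0,\dots,0)$. We keep the letter $u$ for this restriction, which is a smooth function on the disc $\{x_1^2+r^2\leq R^2\}$, even in $r$. Let $\Sigma$ be the open half-disc where $x_1>0$. Note that $r$ takes both signs, so the axis $r=0$ runs through the interior of $\Sigma$.

If $f$ is smooth and even in $r$, then so is
\[
\D f=\frac{f_r}{r}=\int_0^1f_{rr}(x_1,\tau r)\,d\tau,
\]
and $\D$ obeys the Leibniz rule. At an interior critical point of $f$ we have $\D f=0$ if $r\neq0$, and $\D f=f_{rr}$ if $r=0$. Therefore $\D f\geq0$ at interior minima and $\D f\leq0$ at interior maxima. We put
\[
q=\D u,\qquad \Delta'f=f_{rr}+(n-2)\D f,\qquad w=4x_1^2+4r^2+\eps^2,\qquad a=u_r^2+w,\qquad b=u_1^2+w.
\]
Since $\Delta u=u_{11}+\Delta'u$, the equation $\Ne u=0$ becomes
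\begin{equation}\label{plane}
a\,u_{11}-2u_1u_ru_{1r}+b\,\Delta'u+(n-2)u_r^2q=4(x_1u_1+ru_r).
\end{equation}
The operator $\mathcal Af=af_{11}-2u_1u_rf_{1r}+bf_{rr}$ is elliptic, because $ab>u_1^2u_r^2$.

\begin{proposition}\label{prop:mono}
In $\Sigma$ one has $0\leq q\leq2$ and $x_1u_1\geq u$.
\end{proposition}

\begin{proof}
\textbf{Step 1.} We first show that
\begin{equation}\label{rotation}
u_1-x_1q>0\qquad\text{in }\Sigma.
\end{equation}
The operator $\Ne$ commutes with the rotations of $\rr^n$, so $\omega=x_2u_1-x_1u_2$ solves the linearized equation in $B_R$. We have $\omega=0$ on $\{x_2=0\}$ by symmetry, and $\omega=Kx_2$ on $\partial B_R$. By the strong maximum principle and Hopf's lemma, $\omega>0$ in $B_R\cap\{x_2>0\}$ and $\partial_{x_2}\omega>0$ on $B_R\cap\{x_2=0\}$. On the disc $\omega=r(u_1-x_1q)$, and \eqref{rotation} follows.

\smallskip\noindent
\textbf{Step 2.} We prove that $0\leq q\leq2$. This is true on $\partial\Sigma$, since $q=0$ on the flat part by oddness, and $q=\mu$ on the curved part by \eqref{boundary}. Substituting $u_r=rq$ into \eqref{plane}, we get
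\begin{equation}\label{qform}
a\big(u_{11}+(n-2)q\big)+b\,rq_r-2r^2q\,u_1q_1=N,
\end{equation}
where
\[
N=4x_1u_1-cq,\qquad c=(n-1)u_1^2+4x_1^2+\eps^2.
\]
At a critical point of $q$ we have $\D u_1=q_1=0$ and $r^2\D q=rq_r=0$. Therefore, at such a point,
\begin{gather*}
u_{11}+(n-2)q=\frac Na,\qquad \D a=2(q^2+4),\qquad \D N=-c\,\D q,\\
\D(b\,rq_r)=b\,(q_{rr}+\D q),\qquad \D(r^2q\,u_1q_1)=u_1u_rq_{1r}.
\end{gather*}
Since $\D u_{11}=q_{11}$, applying $\D$ to \eqref{qform} gives
\[
\mathcal Aq+\big((n-2)a+b+c\big)\D q=-\frac{2(q^2+4)}{a}\,N\qquad\text{at every critical point of }q.
\]
Thus $N\leq0$ at an interior minimum of $q$, and $N\geq0$ at an interior maximum. However, where $q<0$, \eqref{rotation} gives
\[
N=4x_1(u_1-x_1q)-\big((n-1)u_1^2+\eps^2\big)q>0.
\]
Where $q>2$ we have $N<4x_1u_1-u_1^2-4x_1^2\leq0$. Hence $0\leq q\leq2$ in $\Sigma$. By \eqref{rotation}, we also obtain $u_1>0$ in $\Sigma$.

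\smallskip\noindent
\textbf{Step 3.} Let $\E=x_1\partial_{x_1}$ and $v=(\E-1)u=x_1u_1-u$. Then $v=0$ on the flat part of $\partial\Sigma$, and $v=\mu x_1^2\geq0$ on the curved part. It remains to exclude an interior minimum of $v$. At such a point $v_1=x_1u_{11}$ and $v_r=x_1u_{1r}-u_r$ vanish, so that
\[
u_{11}=0,\qquad \E u_1=0,\qquad \E u_r=u_r,\qquad \E b=8x_1^2.
\]
Therefore, at that point, $\E-1$ annihilates the right-hand side of \eqref{plane}, while
\begin{align*}
(\E-1)(a\,u_{11})&=a\,v_{11},&(\E-1)(u_1u_ru_{1r})&=u_1u_rv_{1r},\\
(\E-1)(b\,\Delta'u)&=b\,\Delta'v+8x_1^2\Delta'u,&(\E-1)(u_r^2q)&=2u_r^2q.
\end{align*}
In the last identity we used $u_r\D v=qv_r=0$. Adding up, we find
\[
0\leq\mathcal Av+(n-2)b\,\D v=-2\big(4x_1^2\Delta'u+(n-2)u_r^2q\big).
\]
On the other hand, $4x_1^2\leq b$, $q\geq0$ and $u_1>0$. So \eqref{plane} gives, at the same point,
\[
4x_1^2\Delta'u+(n-2)u_r^2q\geq\frac{4x_1^2}{b}\big(b\,\Delta'u+(n-2)u_r^2q\big)=\frac{4x_1^2}{b}\left(4x_1u_1+4r^2q+\frac{2u_1u_r^2}{x_1}\right)>0.
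\]
This is a contradiction.
\end{proof}

By Proposition~\ref{prop:mono}, $u/x_1$ is non-decreasing in $|x'|$ and in $x_1$ on $B_R^+$. Hence
\begin{equation}\label{chain}
u_1(x)\geq\frac{u(x)}{x_1}\geq\frac{u(x_1e_1)}{x_1}\geq u_1(0)\qquad\text{for }x\in B_R^+.
\end{equation}

\subsection{Uniform estimates}
We now choose the slope $K$.

\begin{proposition}\label{prop:uniform}
There are $\ell\in(0,1)$ and $C>0$, depending only on $n$, with the following property. For all $R\geq2$ and $\eps\in(0,1]$ there is $K>0$ such that the solution of \eqref{dirichlet} satisfies
\begin{equation}\label{uniform}
u_1\geq1,\qquad|D'u|\leq2|x'|,\qquad|u|\leq C(1+|x|^2)\qquad\text{in }B_R,
\end{equation}
and $u(\ell se_1)\leq s$ for $0\leq s\leq1$.
\end{proposition}

\begin{proof}
\textbf{Step 1.} We construct a local barrier, of the form
\[
\psi(x)=x_1\zeta(x')+\kappa x_1^3,\qquad\zeta(x')=1+3|x'|^2-5|x'|^4.
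\]
The function $\Ne\psi$ is a polynomial in $(x,\eps)$ which is odd in $x_1$. Up to multiples of $x_1^2$,
\begin{gather*}
|D\psi|^2=\zeta^2,\qquad\Delta\psi=x_1(\Delta\zeta+6\kappa),\qquad\langle x,D\psi\rangle=x_1\big(\zeta+\langle x',D\zeta\rangle\big),\\
\langle D^2\psi\,D\psi,D\psi\rangle=x_1\big(6\kappa\zeta^2+2\zeta|D\zeta|^2\big).
\end{gather*}
Therefore
\[
\Ne\psi=x_1\Big[(4|x'|^2+\eps^2)(\Delta\zeta+6\kappa)+g(x')\Big]+O(x_1^3),\qquad g=\zeta^2\Delta\zeta-2\zeta|D\zeta|^2-4\zeta-4\langle x',D\zeta\rangle.
\]
Here $g$ does not depend on $\kappa$ or $\eps$, and $g(0)=6(n-1)-4\geq2$. So $g\geq1$ near $x'=0$, while $4|x'|^2$ is bounded away from zero elsewhere. We can thus fix $\kappa>0$ so large that the square bracket is at least $1$ for all $|x'|\leq1$ and $\eps\in(0,1]$.

Next, consider the cylinder $Z=\{0<x_1<\ell,\ |x'|<1\}\subseteq B_2$, and note that $\zeta=-1$ when $|x'|=1$. We fix $\ell\in(0,1)$ so small that, for all $\eps\in(0,1]$,
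\begin{equation}\label{barrier}
\Ne\psi\geq0\quad\text{and}\quad\psi\leq1\quad\text{in }\overline Z,\qquad\psi\leq0\quad\text{on }\overline Z\cap\{|x'|=1\}.
\end{equation}

\smallskip\noindent
\textbf{Step 2.} Fix $R$ and $\eps$. The value $u(\ell e_1)$ is a continuous function of $K$. It vanishes for $K=0$, and by \eqref{rough} it tends to $+\infty$ with $K$. Choose $K>0$ so that
\[
u(\ell e_1)=1.
\]
Since $q\geq0$, we have $u\geq1\geq\psi$ on the face $\{x_1=\ell\}$ of $Z$. On the rest of $\partial Z$ we have $u\geq0\geq\psi$. By \eqref{barrier} and comparison, $u\geq\psi$ in $Z$. As $u(0)=\psi(0)=0$, it follows that $u_1(0)\geq\zeta(0)=1$. By \eqref{chain} and symmetry, $u_1\geq1$ in all of $B_R$.

The bound on $D'u$ is the inequality $0\leq q\leq2$. The bound $u(\ell se_1)\leq s$ holds because $u/x_1$ is non-decreasing in $x_1$.

\smallskip\noindent
\textbf{Step 3.} On the half-axis $\{r=0,\ x_1>0\}$, equation \eqref{plane} reads $wu_{11}-4x_1u_1=-(n-1)bq\leq0$. This says that $\theta(x_1)=u_1(x_1e_1)/\sqrt{4x_1^2+\eps^2}$ is non-increasing. Therefore
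\[
1=u(\ell e_1)\geq\theta(\ell)\int_0^\ell2\tau\,d\tau=\ell^2\theta(\ell),
\]
and so $u_1(x_1e_1)\leq\ell^{-2}(2x_1+1)$ for $x_1\geq\ell$. Integrating, and using $q\leq2$, we get
\[
0\leq u(x)\leq u(x_1e_1)+|x'|^2\leq1+\ell^{-2}(x_1^2+x_1)+|x'|^2\qquad\text{in }B_R^+.
\]
By oddness, this proves the last bound in \eqref{uniform}.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:pde}}
For $k\geq2$, let $u^k$ be given by Proposition~\ref{prop:uniform} with $R=k$ and $\eps=1/k$. Since $u^k(0,x')=0$ and $u^k_1\geq1$, the partial inverse $\phi^k$ of $u^k$ is defined and smooth on $\{|x'|^2+s^2<k^2\}$. It is odd in $s$ and radial in $x'$, and $\mathcal M^{1/k}\phi^k=0$ by Proposition~\ref{prop:inverse}. In view of \eqref{inverse}, the estimates of Proposition~\ref{prop:uniform} become
\begin{gather}
|\phi^k|\leq|s|,\qquad0\leq\phi^k_s\leq1,\qquad|D'\phi^k|\leq2|x'|,\label{lip}\\
|s|\leq C\big(1+(\phi^k)^2+|x'|^2\big),\label{proper}\\
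\phi^k(0,s)\geq\ell s\quad\text{for }0\leq s\leq1.\label{nondeg}
\end{gather}
By \eqref{lip}, a subsequence converges locally uniformly to a locally Lipschitz function $\phi$ on $\rr^n$. By \eqref{dictionary} and Theorem~\ref{thm:CCM}, applied on bounded sets, $\phi$ is smooth. It inherits the symmetries of the $\phi^k$ and the inequalities \eqref{lip}--\eqref{nondeg}. In particular $\phi_s(0)\geq\ell$, and $\phi(0,s)\neq0$ for $s\neq0$.

Thus $\phi^2+|x'|^2>0$ away from the origin. On each compact subset of $\rr^n\setminus\{0\}$, the equations $\mathcal M^{1/k}\phi^k=0$ are therefore uniformly elliptic for large $k$. By \eqref{lip} and the interior H\"older and Schauder estimates \cite[Theorems 13.1 and 6.2]{GT}, the convergence takes place in $C^2_{\mathrm{loc}}(\rr^n\setminus\{0\})$. So $\mathcal M^0\phi=0$ away from the origin, and hence everywhere by continuity.

This equation does not contain $s$ explicitly. Differentiating it, we see that $\phi_s\geq0$ solves a homogeneous linear elliptic equation with smooth coefficients in the connected set $\rr^n\setminus\{0\}$. For non-negative solutions, the strong maximum principle holds whatever the sign of the zero-order coefficient. Since $\phi_s>0$ near the origin, we conclude that $0<\phi_s\leq1$ on $\rr^n$.

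By \eqref{proper}, $|\phi(x',s)|\to\infty$ as $|s|\to\infty$. So $(x',s)\mapsto(\phi(x',s),x')$ is a diffeomorphism of $\rr^n$, and $\phi$ is the partial inverse of a function $u\in C^\infty(\rr^n)$. This function is odd in $x_1$ and radial in $x'$, and $u_1=1/\phi_s\geq1$. Finally, $\mathcal Q^0u=0$ by Proposition~\ref{prop:inverse}.\qed

\subsection{Proof of Theorem~\ref{thm:main}}
Let $u$ be as in Theorem~\ref{thm:pde}, let $E=\{t<\langle x,y\rangle+u(x)\}$, and let $S=\partial E$. As $S$ is a smooth entire $t$-graph, and in particular a closed subset of $\hh^n$, (1) and (5) hold. Since $W\geq u_1\geq1$, so does (2).

Let $\phi\in C^\infty(\rr^n)$ be the partial inverse of $u$, and write $y=(y_1,y')$. The point
\[
(0,x',y,t)\cdot\exp(\xi X_1)=(\xi,x',y,t+\xi y_1)
\]
lies on $S$ exactly when $\xi=\phi(x',t-\langle x',y'\rangle)$. This proves (4).

\smallskip
For (3) we use the standard calibration argument, as in \cite{BSV}. The field $\nu$ in \eqref{normal} is smooth on $\hh^n$, and it is divergence-free by \eqref{target}. For every $\eta\in C_c^\infty(\hh^n)$,
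\begin{equation}\label{calibration}
\int_S\eta\,d\sigma^\hhh=\int_E\divv(\eta\nu)=\int_E\langle\nabla\eta,\nu\rangle.
\end{equation}
Let $E\triangle E'\Subset\Omega$, and take $\eta\in C_c^\infty(\Omega)$ with $0\leq\eta\leq1$ and $\eta=1$ near the closure of $E\triangle E'$. Then $\divv(\eta\nu)$ vanishes on $E\triangle E'$, so
\[
\int_S\eta\,d\sigma^\hhh=\int_{E'}\divv(\eta\nu)\leq P_\hh(E',\Omega).
\]
Letting $\eta$ increase to $1$ in $\Omega$, we get $P_\hh(E,\Omega)\leq P_\hh(E',\Omega)$. Hence $E$ is a global perimeter minimizer, and so $S$ is minimal and stable.

Next, dilating and translating a fixed cut-off function, we obtain $\eta\geq0$ which equals $1$ on $\mathbb B_\varrho(p)$, is supported in $\mathbb B_{2\varrho}(p)$, and has horizontal gradient $O(\varrho^{-1})$. As $\mathbb B_{2\varrho}(p)$ has volume $O(\varrho^{2n+2})$, \eqref{calibration} gives \eqref{growth} for every $p$.

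\smallskip
For (6), consider the points of $S$ with $x=re_2$, $r\geq0$, and let a dot denote $d/dr$. There $Du=u_1e_1$ by oddness, so $(u_1,2r)=W(\cos\beta,\sin\beta)$ for a smooth function $\beta=\beta(r)\in[0,\pi/2)$. By \eqref{normal},
\[
\nu=-\cos\beta\,X_1-\sin\beta\,Y_2,\qquad J(\nu)=\sin\beta\,X_2-\cos\beta\,Y_1.
\]
The vectors $\B=\sin\beta\,X_1-\cos\beta\,Y_2$ and $J(\B)=\cos\beta\,X_2+\sin\beta\,Y_1$ are orthogonal to both, so they lie in $\hhh'TS$. The function $\alpha$ and the coefficients of $\nu$ depend only on $x$. On such functions $Y_1$ acts as zero and $X_2$ acts as $d/dr$. Using $\sin\beta=2r\alpha$, we obtain
\[
h^\hhh(J(\nu),\B)=\dot\beta\sin\beta,\qquad J(\B)\alpha=\dot\alpha\cos\beta,\qquad J(\nu)\alpha+\alpha^2=\frac{d}{dr}\big(r\alpha^2\big).
\]
Now $\beta(0)=0$ and $\beta(r)>0$ for $r>0$, so \eqref{P1} fails. Moreover $0<\alpha\leq1/(2r)$, so both $\alpha$ and $r\alpha^2$ are positive for $r>0$ and tend to $0$ as $r\to\infty$. Hence $\alpha$ is not constant, and $r\alpha^2$ decreases somewhere. Thus \eqref{P2} and \eqref{P3} fail as well.\qed

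\end{document}
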